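\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{corIntro}[thmIntro]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\Serre}{\mathbb{S}}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\title{Order ideals of a grid, the Calabi--Yau property\\
and higher Auslander algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

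\begin{abstract}
Gottesman proved that the lattice of order ideals of an $m\times n$ grid is
$\frac{mn}{m+n+1}$-Calabi--Yau and derived equivalent to a higher Auslander
algebra of type $A$. We give a short, self-contained proof of both statements
over any field. To a Young diagram we attach a tensor product of two-term
complexes, one for each diagonal hook. The Serre functor and the morphisms are
then computed one factor at a time. We also show that Gottesman's Calabi--Yau
criterion holds without its hypothesis on antichains.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be a finite dimensional algebra of finite global dimension over a field
$\kk$. Its bounded derived category $D^b(A)$ has the Serre functor
$\Serre=DA\otimes^{\mathbf L}_A-$. It is called \emph{$\frac dl$-Calabi--Yau}
when the functors $\Serre^l$ and $[d]$ are isomorphic. The fraction stands for
the pair $(d,l)$ and is not to be reduced.

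For incidence algebras, this property is often proved by finding modules which
$\Serre$ permutes up to shift \cite{Rog,Got,Kle}. One must then pass from these
modules to the functor. Rognerud did so for families containing the
indecomposable projectives $P_x$ \cite[Theorem~3.1]{Rog}. Gottesman did so, in
a lattice, for quotients of the $P_x$ defined by strong antichains
\cite[Theorem~B]{Got}. Our first observation is that any non-zero quotients
will do.

\begin{thmIntro}\label{thm:A}
Let $X$ be a finite poset with a least element, and let $d,l$ be integers.
Suppose that every $P_x$ has a non-zero quotient $M_x$ with
$\Serre^lM_x\cong M_x[d]$. Then the bounded derived category of $X$ is
$\frac dl$-Calabi--Yau.
\end{thmIntro}

Chapoton's conjectures \cite{Cha} attach fractionally Calabi--Yau posets to
product formulas. The poset for the binomial coefficient $\binom{m+n}{m}$ is the
lattice $J_{m,n}$ of order ideals of a product of two chains with $m\ge1$ and
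$n\ge1$ elements. Y\i ld\i r\i m showed that its Coxeter transformation has
finite order \cite{Yil}. The next two theorems are the main results of
\cite{Got}, and our purpose is to give them a simpler proof.

\begin{thmIntro}[Gottesman]\label{thm:B}
On the bounded derived category of $J_{m,n}$ there is an isomorphism of functors
$\Serre^{m+n+1}\cong[mn]$.
\end{thmIntro}

\begin{thmIntro}[Gottesman]\label{thm:C}
The incidence algebra of $J_{m,n}$ and the higher Auslander algebra
$A^{n-1}_{m+1}$ are derived equivalent.
\end{thmIntro}

Since equivalences commute with Serre functors, these theorems also give a
result proved by other methods in \cite{DJL,DJW,Gra}.

\begin{corIntro}
The algebra $A^{n-1}_{m+1}$ is $\frac{mn}{m+n+1}$-Calabi--Yau.
\end{corIntro}

In \cite{Got}, Theorem~\ref{thm:B} rests on a double induction over truncations
of antichain resolutions. Theorem~\ref{thm:C} is obtained there by factoring
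morphisms into irreducible ones, determining all relations, and correcting
their signs. Pan \cite{Pan} recently found another proof of
Theorem~\ref{thm:C}, which applies more generally to skew shapes. It extends a
tilting theorem of Chapoton, Ladkani and Rognerud \cite{CLR} to linear
categories and composes $m-1$ such tilts. That route gives Theorem~\ref{thm:B}
once the Calabi--Yau property of $A^{n-1}_{m+1}$ is known, and \cite{Pan} quotes
this property from the symplectic geometry of \cite{DJL}.

The proof below needs neither intermediate algebras nor prior knowledge of the
Serre functor of $A^{n-1}_{m+1}$. Apart from textbook homological algebra, its
only external input is Rickard's theorem, which is used for
Theorem~\ref{thm:C} alone.

Several ingredients are borrowed. The interval modules, and the fact that the
Serre functor rotates their labels, come from \cite{Yil,Got}. Up to the
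convention for shifts, the tilting object is Gottesman's. Horizontal strips are
used to describe higher Auslander algebras in \cite{Pan}. The first step of the
proof of Theorem~\ref{thm:A} is the familiar uniqueness argument for dual
exceptional collections (see \cite{Bon}), and the second step reproves
Rognerud's theorem. Our contribution is to use that first step in place of the
theory of strong antichains, and to write the resolutions as graded tensor
products over diagonal hooks. In this form the morphisms are explicit chain maps
which compose without signs.

\subsection{Notation}

Let $X$ be a finite poset. Its incidence algebra $\A$ has a basis of pairs
$(x,y)$ with $x\le y$. We have $(x,y)(y,z)=(x,z)$, and all other products are
zero. Put $e_x=(x,x)$. Modules are finite dimensional left modules, so a module
$M$ consists of spaces $M(x)=e_xM=\Hom(P_x,M)$ and compatible maps
$M(y)\to M(x)$ for $x\le y$. The algebra $\A$ has finite global dimension.
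Complexes are graded cohomologically.

For a convex subset $C\subseteq X$, let $\kk C$ be the module which is $\kk$ on
$C$ and zero elsewhere, with identity maps inside $C$. The simple, projective
and injective modules at $x$ are
\[
 S_x=\kk\{x\},\qquad P_x=\A e_x=\kk\{z: z\le x\},\qquad
 I_x=D(e_x\A)=\kk\{z: z\ge x\}.
\]
On bounded complexes of projectives $\Serre$ is computed termwise. For $x\le y$
it sends the inclusion $P_x\hookrightarrow P_y$ to the projection
$I_x\twoheadrightarrow I_y$.

The undecorated symbol $\otimes$ is the \emph{pointwise tensor product},
$(M\otimes N)(x)=M(x)\otimes_\kk N(x)$, extended to complexes with the usual
signs. It is exact in each variable, so it preserves quasi-isomorphisms. Its
unit is $\one=\kk X$, and $\kk C\otimes\kk C'=\kk(C\cap C')$.

\subsection{Outline}

Section~\ref{sec:criterion} proves Theorem~\ref{thm:A}.
Section~\ref{sec:CY} attaches a complex $T_\mu$ to each Young diagram $\mu$ with
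at most $n+1$ rows and $m$ columns. The Serre functor rotates the boundary of
$\mu$, which gives Theorem~\ref{thm:B}. Section~\ref{sec:tilting} considers the
diagrams whose first row is full. The morphisms between their complexes
correspond to horizontal strips, which gives Theorem~\ref{thm:C}.

\section{Quotients of projectives and the Calabi--Yau property}
\label{sec:criterion}

Number the elements of $X$ as $1,\dots,N$, compatibly with the partial order.
Let $\D_i$ be the triangulated subcategory of $D^b(\A)$ generated by
$S_1,\dots,S_i$, so that $\D_0=0$ and $\D_N=D^b(\A)$.

\begin{lem}\label{lem:gen}
If $M_j$ is a non-zero quotient of $P_j$ for every $j$, then $M_1,\dots,M_i$
generate $\D_i$.
\end{lem}

\begin{proof}
The surjection $M_i\to S_i$ has its kernel in $\D_{i-1}$. Use induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $F=\Serre^l[-d]$. Replacing $F$ by its inverse if necessary, we assume
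$l\ge0$.

\medskip
\noindent\emph{Step 1: $FP_i\cong P_i$ for all $i$.}
Since $FM_j\cong M_j$ for all $j$, Lemma~\ref{lem:gen} shows that
$F(\D_i)=\D_i$ for all $i$. Let $Q$ be a minimal complex of projectives
isomorphic to $FP_i$. The multiplicity of $P_j$ in $Q^{-p}$ is the dimension of
\[
 \Hom(Q,S_j[p])\cong\Hom(P_i,F^{-1}S_j[p]).
\]
For $j>i$ the left side vanishes, because $Q\in\D_i$ and $\D_i$ is generated by
$P_1,\dots,P_i$. For $j<i$ the right side vanishes, because
$F^{-1}S_j\in\D_{i-1}$. So only $P_i$ occurs in $Q$. As $\End(P_i)=\kk$ and $Q$
is minimal, its differential is zero. Finally,
$\Hom(Q,M_i[p])\cong\Hom(P_i,M_i[p])$ is $\kk$ for $p=0$ and zero otherwise.
Hence $Q=P_i$.

\medskip
\noindent\emph{Step 2: $F\cong\mathrm{id}$.}
We have $F=W\otimes^{\mathbf L}_\A-$ for a complex of bimodules $W$. By Step~1
its cohomology lies in degree zero, so we may take $W$ to be a bimodule, and
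then $We_x\cong P_x$. Choose a generator $w_x\in e_xWe_x$ of $We_x$. For
$x\le y$ the element $(x,y)w_y$ is a basis of $e_xWe_y$, so
\[
 w_x\,(x,y)=t_{xy}\,(x,y)\,w_y\qquad\text{for some }t_{xy}\in\kk.
\]
These scalars are non-zero because $F$ is faithful, and associativity gives
$t_{xy}t_{yz}=t_{xz}$. Let $\hat0$ be the least element of $X$ and put
$w=\sum_x t_{\hat0x}w_x$. Then
\[
 w\,(x,y)=t_{\hat0x}t_{xy}\,(x,y)\,w_y=(x,y)\,w .
\]
Thus $u\mapsto uw$ is a morphism of bimodules $\A\to W$. It maps each $\A e_x$
isomorphically onto $We_x$, so it is an isomorphism.
\end{proof}

\section{The Calabi--Yau property for order ideals of a grid}\label{sec:CY}

\subsection{Grids and diagrams}

By listing the heights of its columns, we identify an order ideal of the grid
with a sequence. Thus
\[
 J_{m,n}=\{\beta=(\beta_1,\dots,\beta_m):0\le\beta_1\le\dots\le\beta_m\le n\},
\]
ordered termwise. We set $\beta_0=0$. From now on $X=J_{m,n}$, and we describe
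subsets by conditions on $\beta$. For instance, $\kk\{\beta_a\le c\}$ is the
module supported on the sequences whose $a$-th entry is at most $c$.

Our complexes are indexed by a slightly larger set. Let $\R$ be the set of Young
diagrams $\mu=(\mu_1\ge\dots\ge\mu_{n+1}\ge0)$ with $\mu_1\le m$, drawn in matrix
coordinates. We set $\mu_i=0$ for $i>n+1$. Let $\R^\circ\subseteq\R$ consist of
the diagrams with $\mu_1=m$.

Suppose that $\mu$ has $r$ cells on the diagonal. For $1\le i\le r$, let $a_i$
be the number of cells of row $i$ on or to the right of the diagonal, and let
$b_i$ be the number of cells of column $i$ strictly below the diagonal. We call
the pairs $(a_i,b_i)$ the \emph{hooks} of $\mu$. They are its Frobenius
coordinates \cite[I.1]{Mac}, with the diagonal cell counted in the arm. They
identify $\R$ with the set of pairs of sequences
\[
 m\ge a_1>\dots>a_r\ge1,\qquad n\ge b_1>\dots>b_r\ge0\qquad(r\ge0).
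\]
Put $a_i=b_i=0$ for $i>r$. Let $s$ be the number of non-zero $b_i$. Then $s$ is
$r$ or $r-1$, and the cell $(i+1,i)$ lies in $\mu$ exactly when $i\le s$. The
$a_i$ cut $\{1,\dots,m\}$ into \emph{blocks}
\[
 B_0=\{a_1+1,\dots,m\},\qquad B_i=\{a_{i+1}+1,\dots,a_i\}\quad(1\le i\le r).
\]
Only $B_0$ can be empty, and it is empty exactly when $\mu\in\R^\circ$.

\subsection{A family of complexes}

For $0\le a\le m$ and $0\le b\le n$, let $K(a,b)$ be the complex
\[
 \kk\{\beta_a\le b-1\}\hookrightarrow\kk\{\beta_a\le b\},
 \qquad\text{placed in degrees $b-1$ and $b$.}
\]
Its first term vanishes when $b=0$, and $K(0,0)=\one$. Projection onto the
cokernel is a quasi-isomorphism
\begin{equation}\label{eq:K}
 K(a,b)\longrightarrow\kk\{\beta_a=b\}[-b].
\end{equation}

\begin{Def}
For $\mu\in\R$ put
\[
 T_\mu=K(a_1,b_1)\otimes\dots\otimes K(a_m,b_m),\qquad
 M_\mu=\kk\{\beta_{a_i}=b_i\text{ for all }i\}.
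\]
\end{Def}

The factors with $i>r$ equal $\one$ and may be omitted. Writing $|b|=\sum b_i$,
the tensor product of the maps \eqref{eq:K} is a quasi-isomorphism
$\pi_\mu\colon T_\mu\to M_\mu[-|b|]$.

The terms of $T_\mu$ are indexed by the sequences $c=(c_1,\dots,c_r)$ with
$c_i\in\{b_i-1,b_i\}$ and $c_i\ge0$. Let $\gamma(c)$ be the sequence equal to
$n$ on $B_0$ and to $c_i$ on $B_i$. It belongs to $J_{m,n}$, since
$c_i\ge b_i-1\ge c_{i+1}$ for $i<r$. The inequality $\beta\le\gamma(c)$ can be
tested at the \emph{last} index of each block. So the term indexed by $c$, which
lies in degree $|c|$, is
\begin{equation}\label{eq:terms}
 \kk\{\beta_{a_i}\le c_i\text{ for }1\le i\le r\}=P_{\gamma(c)}.
\end{equation}
In particular $T_\mu$ is a complex of projectives.

\begin{lem}\label{lem:quot}
There is a bijection $\R^\circ\to J_{m,n}$, $\mu\mapsto\alpha$, under which
$M_\mu$ is a non-zero quotient of $P_\alpha$.
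\end{lem}

\begin{proof}
Take $\alpha=\gamma(b)$. Then $M_\mu$ is a quotient of $P_\alpha$, and $\alpha$
lies in its support. Any $\alpha\in J_{m,n}$ arises from exactly one
$\mu\in\R^\circ$: the $b_i$ are the distinct values of $\alpha$, and $a_i$ is
the last position of the value $b_i$.
\end{proof}

\subsection{The action of the Serre functor}

Define $\rho\colon\R\to\R$ by deleting the first row if it is full, and
inserting a full first column otherwise:
\[
 \rho\mu=\begin{cases}
 (\mu_2,\dots,\mu_{n+1},0)&\text{if }\mu_1=m,\\
 (\mu_1+1,\dots,\mu_{n+1}+1)&\text{if }\mu_1<m.
 \end{cases}
\]
In both cases the cells $(i+1,i)$ of $\mu$ move onto the diagonal. Therefore the
hooks of $\rho\mu$ are
\begin{equation}\label{eq:hooks}
 (a_{i+1}+1,\;b_i-1)\quad(1\le i\le s),
 \qquad\text{preceded by }(a_1+1,\;n)\text{ if }\mu_1<m.
\end{equation}

\begin{prop}\label{prop:serre}
We have $\Serre T_\mu\cong T_{\rho\mu}$ if $\mu_1=m$, and
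$\Serre T_\mu\cong T_{\rho\mu}[n]$ if $\mu_1<m$.
\end{prop}

\begin{proof}
The inequality $\beta\ge\gamma(c)$ can be tested at the \emph{first} index of
each block. Hence
\[
 I_{\gamma(c)}=E\otimes\bigotimes_{i=1}^r\kk\{\beta_{a_{i+1}+1}\ge c_i\},
 \qquad
 E=\begin{cases}\one&\text{if }\mu_1=m,\\
 \kk\{\beta_{a_1+1}=n\}&\text{if }\mu_1<m.\end{cases}
\]
For $s<i\le r$ we have $c_i=0$, and the $i$-th factor is $\one$. Now $\Serre$
replaces each $P_{\gamma(c)}$ in $T_\mu$ by $I_{\gamma(c)}$ and each inclusion by
a projection, keeping degrees and signs. So
$\Serre T_\mu=E\otimes L_1\otimes\dots\otimes L_s$, where $L_i$ is the complex
\[
 \kk\{\beta_{a_{i+1}+1}\ge b_i-1\}\twoheadrightarrow\kk\{\beta_{a_{i+1}+1}\ge b_i\}
\]
in degrees $b_i-1$ and $b_i$. The kernel of this map is
$\kk\{\beta_{a_{i+1}+1}=b_i-1\}$. By \eqref{eq:K}, in the derived category we
have $L_i\cong K(a_{i+1}+1,b_i-1)$, and also $E\cong K(a_1+1,n)[n]$ if
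$\mu_1<m$. Comparing with \eqref{eq:hooks} finishes the proof.
\end{proof}

\begin{ex}
Let $m=4$, $n=3$ and $\mu=(4,3,2,1)$. The hooks are $(4,3)$ and $(2,1)$, so
$T_\mu\cong\kk\{\beta_2=1,\ \beta_4=3\}[-4]$. The diagram $\rho\mu=(3,2,1,0)$ has
hooks $(3,2)$ and $(1,0)$, so
$\Serre T_\mu\cong\kk\{\beta_1=0,\ \beta_3=2\}[-2]$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Follow the boundary of $\mu$ from the north-east corner of the $(n+1)\times m$
rectangle to its south-west corner. This gives a word with $m$ west steps and
$n+1$ south steps, which begins with a west step exactly when $\mu_1<m$. The map
$\rho$ moves the first letter to the end. After $m+n+1$ applications we return
to $\mu$, and a west step has been moved $m$ times. Proposition~\ref{prop:serre}
gives $\Serre^{m+n+1}T_\mu\cong T_\mu[mn]$, hence
$\Serre^{m+n+1}M_\mu\cong M_\mu[mn]$. By Lemma~\ref{lem:quot},
Theorem~\ref{thm:A} applies.
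\end{proof}

\section{Tilting to the higher Auslander algebra}\label{sec:tilting}

In this section all diagrams lie in $\R^\circ$. The symbols $a_i,b_i,r,s,B_i$
and $\gamma(c)$ refer to $\mu$, and $(a'_i,b'_i)$ are the hooks of a second
diagram $\mu'$.

\subsection{Horizontal strips}

Write $\mu\succeq\mu'$ if $\mu_1\ge\mu'_1\ge\mu_2\ge\mu'_2\ge\cdots$.
Equivalently, $\mu'$ is obtained from $\mu$ by removing at most one cell from
each column, that is, by removing a \emph{horizontal strip}.

\begin{lem}\label{lem:strip}
We have $\mu\succeq\mu'$ if and only if
\begin{equation}\label{eq:star}
 \begin{gathered}
 a_{i+1}<a'_i\le a_i\quad\text{and}\quad b_i-1\le b'_i\le b_i
 \qquad(1\le i\le s),\\
 a'_{s+1}\le a_{s+1}\quad\text{and}\quad b'_{s+1}=0 .
 \end{gathered}
\end{equation}
\end{lem}

\begin{proof}
By the definition of $s$ we have $\mu_{s+1}\ge s\ge\mu_{s+2}$. Each of the two
conditions implies $\mu'_s\ge s\ge\mu'_{s+2}$, the first inequality being void
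if $s=0$. So we may assume these inequalities, and then $b'_{s+1}=0$. Cut both
diagrams after column $s$, and test $\succeq$ on the two parts separately.

In the left parts, the $i$-th columns have heights $i+b_i$ and $i+b'_i$. This
gives the inequalities on the $b'_i$. The right parts have at most $s+1$ rows,
of lengths $a_i+i-s-1$ and $a'_i+i-s-1$ for $1\le i\le s+1$. Interlacing these
lengths gives the inequalities on the $a'_i$.
\end{proof}

If $a'\le a$ and $b'\in\{b-1,b\}$, there is a chain map $K(a,b)\to K(a',b')$
given by the inclusion
$\kk\{\beta_a\le j\}\hookrightarrow\kk\{\beta_{a'}\le j\}$ in each degree
$j\in\{b-1,b\}\cap\{b'-1,b'\}$, and by zero in the other degrees. When
$\mu\succeq\mu'$, condition \eqref{eq:star} gives $a'_i\le a_i$ and
$b'_i\in\{b_i-1,b_i\}$ for every $i$. The tensor product of these maps is then a
chain map
\[
 \phi_{\mu',\mu}\colon T_\mu\longrightarrow T_{\mu'} .
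\]
All the factors have degree zero, so composites are computed factor by factor,
without signs. If $b\ge b'\ge b''$, then a degree in
$\{b-1,b\}\cap\{b''-1,b''\}$ also lies in $\{b'-1,b'\}$. Therefore
\begin{equation}\label{eq:comp}
 \phi_{\mu'',\mu'}\,\phi_{\mu',\mu}=\phi_{\mu'',\mu}
 \qquad\text{whenever }\mu\succeq\mu'\succeq\mu''\text{ and }\mu\succeq\mu''.
\end{equation}

\subsection{Hom spaces}

\begin{prop}\label{prop:hom}
The space $\Hom_{D^b(\A)}(T_\mu,T_{\mu'}[p])$ has basis $\phi_{\mu',\mu}$ if
$p=0$ and $\mu\succeq\mu'$. In all other cases it is zero.
\end{prop}

\begin{proof}
Composition with $\pi_{\mu'}$ identifies these spaces with the cohomology of the
complex $H=\Hom^\bullet_\A(T_\mu,M_{\mu'}[-|b'|])$. By \eqref{eq:terms}, $H$ has
one term $M_{\mu'}(\gamma(c))$ for each $c$, in degree $|b'|-|c|$. The blocks
$B_1,\dots,B_r$ cover $\{1,\dots,m\}$, so this term is $\kk$ if
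\begin{equation}\label{eq:test}
 b'_j=c_i\quad\text{whenever }a'_j\in B_i,
\end{equation}
and it is zero otherwise.

Suppose first that some $B_i$ with $i\le s$ contains none of the $a'_j$. Then
\eqref{eq:star} fails. Moreover \eqref{eq:test} does not involve $c_i$, so the
components of the differential which change $c_i$ from $b_i$ to $b_i-1$ are
isomorphisms. Up to shift, $H$ is the cone of an isomorphism, and it is acyclic.

Suppose now that each of $B_1,\dots,B_s$ contains some $a'_j$. Since $c_i=0$ for
$i>s$, at most one $c$ satisfies \eqref{eq:test}. If one does, then no block
contains two of the $a'_j$, because the corresponding $b'_j$ are distinct. Hence
$a'_i\in B_i$ and $b'_i=c_i$ for $i\le s$, while $a'_{s+1}$ is either zero or
lies in $B_{s+1}$. In both cases $b'_{s+1}=0$, so \eqref{eq:star} holds.
Conversely, \eqref{eq:star} implies that $c=(b'_1,\dots,b'_r)$ satisfies
\eqref{eq:test}, and that $|c|=|b'|$.

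By Lemma~\ref{lem:strip}, $H$ is therefore acyclic unless $\mu\succeq\mu'$. If
$\mu\succeq\mu'$, then $H$ is a single copy of $\kk$ in degree zero, indexed by
$c=(b'_1,\dots,b'_r)$. On the term $P_{\gamma(c)}$, the map
$\pi_{\mu'}\phi_{\mu',\mu}$ is an inclusion followed by the projection onto
$M_{\mu'}$. It is the identity of $\kk$ at the vertex $\gamma(c)$, so it spans
$H$.
\end{proof}

\subsection{The tilting object}

We recall the algebra $A^{n-1}_{m+1}$ of \cite{Iya}, indexed as in \cite{Got}.
The vertices of its quiver are the strictly increasing sequences
$x=(x_1,\dots,x_n)$ in $\{1,\dots,m+n\}$, and an arrow raises one entry by one.
Two steps in different coordinates commute, and their composite is zero if only
one of the two orders is possible. In other words, $A^{n-1}_{m+1}$ is the
incidence algebra of $\{1,\dots,m+n\}^n$ modulo the idempotents at the sequences
which are not strictly increasing. A pair $x\le y$ survives in this quotient
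exactly when every sequence between $x$ and $y$ is strictly increasing, that is,
when
\begin{equation}\label{eq:interlace}
 x_1\le y_1<x_2\le y_2<\dots<x_n\le y_n .
\end{equation}
This is the well-known interlacing basis (see \cite{OT}). The product of two
composable basis elements is the basis element with the same endpoints if there
is one, and zero otherwise. The reflection
$x\mapsto(m+n+1-x_n,\dots,m+n+1-x_1)$ identifies the algebra with its opposite,
so the convention for composing paths does not matter.

We use Rickard's theorem \cite[Theorem~6.4]{Ric} in the following form. Let $T$
be a bounded complex of finitely generated projective $\A$-modules with
$\Hom(T,T[p])=0$ for $p\ne0$. If the direct summands of $T$ generate $D^b(\A)$
as a triangulated category, then $\A$ and $\End(T)^{\mathrm{op}}$ are derived
equivalent.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $T=\bigoplus_{\mu\in\R^\circ}T_\mu$. Its summands generate $D^b(\A)$ by
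Lemmas~\ref{lem:gen} and~\ref{lem:quot}, and $\Hom(T,T[p])=0$ for $p\neq0$ by
Proposition~\ref{prop:hom}. The same proposition shows that $\End(T)$ has a
basis formed by the $\phi_{\mu',\mu}$ with $\mu\succeq\mu'$. A composite
$\phi_{\mu'',\mu'}\phi_{\mu',\mu}$ equals $\phi_{\mu'',\mu}$ if
$\mu\succeq\mu''$, by \eqref{eq:comp}. Otherwise it lies in a zero Hom space.

The formula $x_i=m+i-\mu_{i+1}$, for $1\le i\le n$, defines a bijection from
$\R^\circ$ to the vertices of $A^{n-1}_{m+1}$. If $\mu$ and $\mu'$ correspond to
$x$ and $y$, then $\mu\succeq\mu'$ is precisely \eqref{eq:interlace}. So
$\End(T)^{\mathrm{op}}\cong A^{n-1}_{m+1}$, and Rickard's theorem gives the
derived equivalence.
\end{proof}

\end{document}
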